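# A short proof of the existence of nodal solutions for the Dirac equation with a singular nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Treust proved that the Dirac equation of the fractional bag model has compactly supported standing waves with any prescribed number of nodes, provided the exponent $p$ is small and the frequency $\Omega$ is large. We give a short proof that works for every $p\in(0,1)$ and every $\Omega$ above the mass. One extra unknown and a change of time remove the singularity exactly, so no approximation is needed.

## 1. Introduction

Let $0<m<\Omega$ and $0<p<1$. Put $F(s)=p|s|^{p-1}$ for $s\ne0$, and $F(0)=0$. The fractional bag model of Mathieu and Saly [8] is
$$
i\sum_{\mu=0}^3\gamma^\mu\partial_\mu\psi-m\psi-F(\overline\psi\psi)\psi=0 .
$$
In spherical coordinates $(r,\vartheta,\varphi)$, one looks for standing waves
$$
\psi=e^{-i\Omega x^0}\big(v(r),\,0,\,iu(r)\cos\vartheta,\,iu(r)e^{i\varphi}\sin\vartheta\big)^{\mathsf T}.
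$$
With $a=\Omega-m$ and $b=\Omega+m$, this leads to the Cauchy problem
$$
\begin{cases}
u'+\dfrac{2u}{r}=\big(a-F(v^2-u^2)\big)\,v,\\[1mm]
v'=-\big(b+F(v^2-u^2)\big)\,u,
\end{cases}
\qquad (u,v)(0)=(0,x).
\tag{1}
$$
The system is singular on the cone $|u|=|v|$, which every solution with nodes must cross. As in [6, Definition 1.1], a *solution* is a continuous pair $(u,v)$ on $[0,\infty)$ that is $C^1$ and satisfies the equations outside a finite set of radii.

### Previous results

Compactly supported solutions were found numerically in [7, 8]. Balabane, Cazenave and Vázquez [1] proved that a compactly supported ground state exists for all $p\in(0,1)$ and $\Omega>m$. It does not cross the cone.

The best result on nodal solutions that I know of is Le Treust's [6, Theorem 1.1]. It gives $\bar p\in(0,1)$ and constants $\Omega_p>m$ with the following property. If $p<\bar p$ and $\Omega>\Omega_p$, there is an unbounded increasing sequence $(x_k)$ such that (1) with $x=x_k$ has a compactly supported solution crossing $\{(u,0):u\neq0\}$ exactly $k$ times. In his proof $\bar p\approx0.0174$ and $\Omega_p>m/\bar p>57m$. I know of no other proof.

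### What is new

We prove that theorem without the restrictions on $p$ and $\Omega$.

**Theorem.** *Let $0<p<1$ and $\Omega>m>0$. There are numbers $0<x_0<x_1<\cdots$ with $x_k\to\infty$, and finite radii $R_k>0$, such that problem (1) with $x=x_k$ has a solution with the following properties:*

* *$(u,v)\neq(0,0)$ on $[0,R_k)$, and $(u,v)=(0,0)$ on $[R_k,\infty)$;*
* *$v$ has exactly $k$ zeros in $[0,R_k)$, and changes sign at each of them.*

*In particular, this solution crosses $\{(u,0):u\ne0\}$ exactly $k$ times.*

The proof in [6] replaces (1) by a family of systems that are Hamiltonian near the cone. For these it builds a trapping region, classifies the behaviour at infinity, and runs an induction on two families of shooting sets. It then removes the regularization, using Sobolev estimates and a winding number argument.

None of these steps is needed here. We rewrite (1) exactly as a continuous autonomous system in four variables, whose orbits cross the cone transversally. A Pohozaev identity handles large data, so the singular term never has to be estimated. Each $x_k$ is then given by a single supremum. (The limit $p\to0$, the subject of a separate theorem in [6], is not considered.)

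### Ideas taken from elsewhere

The energy and a lower bound for $v^2-u^2$ near $r=0$ go back to [1]. The rotation estimate, and the principle that an extra turn costs energy, are used in [6], following [2]; see also [4]. Shooting on the number of zeros and the use of Pohozaev identities for large data are classical for scalar equations [3, 9]. The change of time is in the spirit of Sundman's regularization of collisions.

No result of these papers is assumed. We use the theorems of Peano and Picard–Lindelöf, and the following textbook fact [5, Chapter V, Theorem 2.1].

> **(CD)** If a vector field is continuous on an open subset of $\mathbb R^n$ and its initial value problems have unique solutions, then its flow is continuous and has an open domain.

All constants below depend only on $p,m,\Omega$, unless stated otherwise.

## 2. Removing the singularity

Put $s=v^2-u^2$. By (1), $s'=4u(u/r-\Omega v)$: the singular terms cancel. This suggests the new unknown $w=|s|^p\operatorname{sgn}s$ and the new time $dt=F(s)\,dr$. Define
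$$
G(w)=|w|^{1/p}\operatorname{sgn}w,\qquad g(w)=G'(w)=\tfrac1p|w|^{1/p-1}.
$$
The function $g$ is continuous, $G(w)=p\,w\,g(w)$, and $g(w)=1/F(G(w))$ for $w\ne0$. Writing $g$ for $g(w)$ and a dot for $d/dt$, we arrive at
$$
\dot r=g,\qquad
\dot u=g\Big(av-\frac{2u}r\Big)-v,\qquad
\dot v=-(1+bg)\,u,\qquad
\dot w=4u\Big(\frac ur-\Omega v\Big).
\tag{2}
$$
This is a continuous vector field for $Y=(r,u,v,w)$ on the half-space $\{r>0\}\subset\mathbb R^4$.

**The orbit of $x>0$.** Near $r=0$, problem (1) reads
$$
u(r)=\frac1{r^2}\int_0^r\xi^2\big(a-F(s)\big)v\,d\xi,\qquad
v(r)=x-\int_0^r\big(b+F(s)\big)u\,d\xi .
$$
The function $F(v^2-u^2)$ is smooth near $(0,x)$. So for small $\varepsilon$, locally uniform in $x$, the right-hand side is a contraction of a small ball about $(0,x)$ in $C([0,\varepsilon];\mathbb R^2)$. Its fixed point depends continuously on $x$.

Setting $t=\int_0^rF(s)\,d\xi$ and $w=s^p$ gives a solution of (2) on an interval $(0,\tau]$, with $\tau$ locally uniform in $x$. It is continuous in $(t,x)$ up to $t=0$. By Peano's theorem it extends to a maximal solution $Y_x$ of (2). We usually omit the subscript $x$.

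**Identities.** By (2), $\dot s=g\dot w=\frac{d}{dt}G(w)$. Hence
$$
s=G(w)=p\,w\,g
$$
along the whole orbit. Put
$$
\rho=\sqrt{u^2+v^2},\qquad Q=av^2+bu^2,\qquad E=Q-w .
$$
Direct differentiation, using $a+b=2\Omega$ and $s=pwg$, gives
$$
\dot E=-\frac{4u^2}{r}(1+bg)=-\frac4r\,|u\dot v|,
\tag{3}
$$
$$
\frac d{dt}\big(e^{2\Omega r}s\big)=g\,e^{2\Omega r}\Big[4u^2\Big(\frac1r-\Omega\Big)+2\Omega(u-v)^2\Big],
\tag{4}
$$
$$
v\dot u-u\dot v=g\Big[(1-p)Q+pE-\frac{2uv}r\Big],
\tag{5}
$$
$$
\frac d{dt}\big(r^3E-2r^2uv\big)=g\,r^2\big[Q-(3-2p)w\big].
\tag{6}
$$
To check the Pohozaev identity (6), note that $\frac d{dt}(r^2uv)=r^2[g(av^2-bu^2)-\rho^2]$. By (3), the left side of (6) therefore equals $r^2[3gE-2gQ+2s]$.

Finally, $Q\ge a\rho^2$ and $|w|\le\rho^{2p}$ with $p<1$. So there is $B>0$ such that
$$
E\ \ge\ Q-3|w|\ \ge\ \tfrac a2\rho^2-B .
\tag{7}
$$

**Lemma 1.** *Let $x>0$.*

*(a) The orbit exists for all $t\ge0$, the functions $u,v,w$ are bounded, and $\rho>0$.*

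*(b) As long as $r\le1/\Omega$, we have $\rho^2\ge s\ge e^{-2}x^2$. At every zero of $w$, we have $uv\,\dot w<0$.*

*(c) The orbit $Y_x$ is unique and depends continuously on $x$, uniformly on bounded time intervals.*

*Proof.* (a) By (3), $E$ is nonincreasing, so $u,v,w$ are bounded by (7). The radius $r$ is nondecreasing and has bounded derivative. Thus $Y$ cannot escape from the compact subsets of $\{r>0\}$ in finite time, and it is global. For $t>0$, the pair $(u,v)$ solves a homogeneous linear system with continuous coefficients. It is nonzero for small $t$, hence for all $t$.

(b) By (4), $e^{2\Omega r}s$ is nondecreasing while $r\le1/\Omega$. This gives the first claim. At a zero of $w$ we therefore have $r>1/\Omega$ and $v=\pm u\ne0$. So $\dot w=4u^2(1/r\mp\Omega)$ is nonzero and has the sign of $-uv$.

(c) By (b), for $t>0$ every orbit lies in the open set
$$
\mathcal O=\{r>0\}\setminus\{w=0\ \text{and}\ u(u/r-\Omega v)=0\}.
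$$
We claim that solutions of (2) are locally unique in $\mathcal O$. Near a point with $w\ne0$, the field is smooth. Near any other point of $\mathcal O$ we have $\dot w\neq0$, so $w$ can serve as the independent variable along any solution. Then $Z=(t,r,u,v)$ satisfies
$$
\frac{dZ}{dw}=\Phi_0(Z)+g(w)\,\Phi_1(Z)
$$
with $\Phi_0,\Phi_1$ smooth. The right side is continuous in $w$ and locally Lipschitz in $Z$, so the Picard–Lindelöf theorem gives uniqueness. Now apply (CD) in $\mathcal O$, starting from time $\tau$. ∎

For $p\le1/2$, which includes the whole range treated in [6], the field (2) is locally Lipschitz and (c) is immediate.

**Nodes.** A *node* is a time at which $v=0$. At a node $u\neq0$, so
$$
\dot v\ne0\qquad\text{and}\qquad E=bu^2+|u|^{2p}>0 .
\tag{8}
$$
In particular, a bounded time interval contains finitely many nodes. Denote the nodes by $t_1<t_2<\cdots$, and their total number by $N(x)\in\{0,1,\dots,\infty\}$.

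Lemma 1(c) and the equation for $\dot v$ show that $v_y\to v_x$ in $C^1[0,T]$ as $y\to x$. Since the zeros of $v_x$ are simple, we obtain the following stability property.

> **(S)** If $v_x(T)\neq0$, then for all $y$ near $x$ the orbits of $y$ and $x$ have the same number of nodes in $[0,T]$.

## 3. Four consequences of the identities

**Lemma 2 (rotation).** *There is $L>0$ such that, if $E(T)\ge0$ and $[0,T]$ contains at most $n$ nodes, then $r(T)\le L(n+1)$.*

*Proof.* Write $v+iu=\rho e^{i\theta}$ with $\theta$ continuous, and put $\ell=2/((1-p)a)$. On $(0,T]$ we have $E\ge0$. So (5) gives
$$
\dot\theta\ \ge\ \Big((1-p)a-\frac1r\Big)\dot r\ \ge\ \frac{\dot r}{\ell}
\qquad\text{once } r\ge\ell .
$$
Each increase of $\theta$ by $\pi$ produces a node. Hence $r(T)\le\ell+(n+1)\pi\ell$, and we may take $L=(1+\pi)\ell$. ∎

**Lemma 3 (compact support).** *Suppose that $N(x)<\infty$ and $E(t)\ge0$ for all $t$. Then, as $t\to\infty$, the radius $r$ tends to a finite limit $R$, and $u,v,w,E$ tend to $0$. The pair $(u,v)$, viewed as a function of $r$ and extended by zero to $[R,\infty)$, is a solution of (1).*

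*Proof.* By Lemma 2, $r$ is bounded. Thus $r$ and $E$ are monotone and bounded, so $r$ has a finite limit and $\dot r,\dot E$ are integrable.

For $t\ge1$ the orbit stays in a compact subset of $\{r>0\}$, and is therefore Lipschitz in $t$. Since $\dot r$ and $\dot E$ are continuous functions of $Y$, they are uniformly continuous on $[1,\infty)$. An integrable, uniformly continuous function tends to $0$ at infinity (Barbalat's lemma). Now $\dot r\to0$ gives $w\to0$, and $\dot E\to0$ gives $u\to0$ by (3). Then $v^2=u^2+G(w)\to0$ and $E\to0$.

Next we show that $w$ has finitely many zeros. By Lemma 1(b) its zeros are simple, so $\dot w$, and hence $uv$, has opposite signs at consecutive zeros. Consider a closed interval between consecutive zeros on which $w\le0$. There $|u|\ge|v|$, so $u$ does not vanish, and $v$ must change sign. Every second interval between consecutive zeros is of this kind. Since $N(x)<\infty$, there are only finitely many zeros.

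It follows that $t\mapsto r$ is a homeomorphism of $[0,\infty)$ onto $[0,R)$. Outside a finite set it has derivative $\dot r=1/F(s)>0$. Dividing the equations for $\dot u$ and $\dot v$ by $\dot r$ gives (1). The extension by zero is continuous and solves (1) for $r>R$. ∎

If $|u|\le|v|/2$, then $E\le(a+b)v^2-(3v^2/4)^p$. Since $p<1$, we can fix $\delta>0$ such that
$$
E<0\qquad\text{whenever}\quad 0<|v|\le\delta\ \text{ and }\ |u|\le|v|/2 .
\tag{9}
$$

**Lemma 4 (cost of a half-turn).** *There is $c>0$ such that consecutive nodes of any orbit satisfy $E(t_j)-E(t_{j+1})\ge c/j$.*

*Proof.* By (8) and (3), $E>0$ on $[t_j,t_{j+1}]$. At a maximum point of $|v|$ in this interval, $\dot v=0$ and so $u=0$. By (9), $|v|>\delta$ there.

Let $t^*\in(t_j,t_{j+1})$ be the first time after $t_j$ at which $|v|=\delta$. By (9) again, $|u|\ge|v|/2$ on $[t_j,t^*]$. By Lemma 2, $r\le L(j+2)\le3Lj$ on this interval. So (3) gives
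$$
E(t_j)-E(t_{j+1})\ \ge\ \frac1{3Lj}\int_{t_j}^{t^*}2|v\dot v|\,dt\ \ge\ \frac{\delta^2}{3Lj}.
$$
Take $c=\delta^2/(3L)$. ∎

**Lemma 5 (large data).** *For each integer $k\geq 0$, the set $\{x>0:N(x)\le k\}$ is bounded.*

*Proof.* Let $N(x)\le k$. We may assume that $\frac a2e^{-2}x^2-B>1$. By (7) and Lemma 1(b), $E>1$ as long as $r\le1/\Omega$. By Lemma 3, $E$ cannot stay above $1$ forever. So $E(T)=1$ for some $T$, and Lemma 2 gives
$$
1/\Omega<r(T)\le M:=L(k+1).
$$
At time $T$ we have $2|uv|\le\rho^2\le2(1+B)/a$ by (7). Integrating (6) over $[0,T]$, and using (7) and then Lemma 1(b), we get
$$
M^3+\frac{2(1+B)}aM^2\ \ge\ \int_0^T\Big(\frac a2\rho^2-B\Big)r^2\,\dot r\,dt\ \ge\ \frac{a\,e^{-2}}{6\,\Omega^3}\,x^2-\frac B3M^3 .
$$
This bounds $x$ in terms of $k$. ∎

## 4. Proof of the Theorem

For $k\ge0$, define
$$
x_k=\sup\{x>0:\ N(x)\le k\}.
$$
The orbit of $x=\delta$ starts with negative energy by (9), so it has no node by (3) and (8). Together with Lemma 5, this gives $\delta\le x_k<\infty$. By (S), the set $\{x:N(x)>k\}$ is open. Hence
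$$
n:=N(x_k)\le k .
$$

Let $T>0$ be any time beyond all the nodes of the orbit of $x_k$. Take $y>x_k$ close to $x_k$. By (S), the orbit of $y$ has exactly $n$ nodes in $[0,T]$. By the definition of $x_k$, it has at least $k+1$ nodes in all. So its nodes $t_{n+1},\dots,t_{k+1}$ exist and come after $T$. Its energy is still positive at $t_{k+1}$, so Lemma 4 gives
$$
E_y(T)\ \ge\ c\sum_{n<j\le k}\frac1j .
$$
Letting $y\downarrow x_k$, we obtain
$$
E_{x_k}(T)\ \ge\ c\sum_{n<j\le k}\frac1j\ \ge\ 0\qquad\text{for all large }T.
\tag{10}
$$

Since $E_{x_k}$ is nonincreasing, it is nonnegative at all times, and Lemma 3 applies. It yields a solution of (1) with $x=x_k$ that is nonzero on a bounded interval $[0,R_k)$ and vanishes on $[R_k,\infty)$. It also gives $E_{x_k}(T)\to0$ as $T\to\infty$. The sum in (10) must therefore be empty, that is, $N(x_k)=k$. By (8), $v$ changes sign at each of these $k$ zeros, and $u\neq0$ there.

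The sequence $(x_k)$ is nondecreasing by definition, and its terms are distinct because $N(x_k)=k$. Finally, Lemma 4 and (8) give
$$
a\,x_k^2\ \ge\ E_{x_k}(0)\ \ge\ c\sum_{1\le j<k}\frac1j ,
$$
so $x_k\to\infty$. ∎

## References

[1] M. Balabane, T. Cazenave, L. Vázquez, *Existence of standing waves for Dirac fields with singular nonlinearities*, Comm. Math. Phys. **133** (1990), 53–74.

[2] M. Balabane, J. Dolbeault, H. Ounaies, *Nodal solutions for a sublinear elliptic equation*, Nonlinear Anal. **52** (2003), 219–237.

[3] A. Castro, A. Kurepa, *Infinitely many radially symmetric solutions to a superlinear Dirichlet problem in a ball*, Proc. Amer. Math. Soc. **101** (1987), 57–64.

[4] J. Dolbeault, M. García-Huidobro, R. Manásevich, *Qualitative properties and existence of sign changing solutions with compact support for an equation with a $p$-Laplace operator*, arXiv:1209.0614 (2012).

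[5] P. Hartman, *Ordinary Differential Equations*, Wiley, New York, 1964.

[6] L. Le Treust, *Existence of nodal solutions for Dirac equations with singular nonlinearities*, arXiv:1208.2453 (2012).

[7] P. Mathieu, *Compact solitons, bags, and radial excitations*, Phys. Rev. D **32** (1985), 3288.

[8] P. Mathieu, R. Saly, *Baglike solutions of a Dirac equation with fractional nonlinearity*, Phys. Rev. D **29** (1984), 2879.

[9] K. McLeod, W. C. Troy, F. B. Weissler, *Radial solutions of $\Delta u+f(u)=0$ with prescribed numbers of zeros*, J. Differential Equations **83** (1990), 368–378.
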